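# On the completeness of the boost–duality construction of static black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that boosts and dualities acting on the Schwarzschild solution produce every regular static, asymptotically flat, electrically charged non-extremal black hole of toroidally compactified supergravity in $D\ge5$, and of its electric sectors in $D=4$. No spatial symmetry is assumed, and the horizon may have several components with unrelated charges. If one component is non-extremal, it is the only one. If all are extremal, the metric obtained by reduction along time is flat. The charge independence of this metric, observed by Tseytlin for the known intersecting branes, thus holds for all such solutions.

---

Consider an intersection of black branes in ten or eleven dimensions, wrapped on a torus so that it appears as a point in the remaining $D$ dimensions. For the known solutions the Einstein-frame metric is [1]
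$$
ds_D^2=\Pi^{\frac1{D-2}}\Big[-\Pi^{-1}f\,dt^2+f^{-1}dr^2+r^2d\Omega_{D-2}^2\Big],\qquad f=1-\frac{2\mu}{r^{D-3}},\qquad \Pi=\prod_i\Big(1+\frac{\mathcal Q_i}{r^{D-3}}\Big).\tag{1}
$$
Tseytlin [2] observed that one more reduction, along $t$, removes the charges and leaves
$$
\gamma=f^{\frac1{D-3}}\big[f^{-1}dr^2+r^2d\Omega_{D-2}^2\big].\tag{2}
$$
He explained this by generating the solutions from the Schwarzschild one with boosts and dualities, which do not act on $\gamma$. That argument says nothing about solutions which are not so generated. In particular, the absence of static non-extremal multicentre solutions is stated in [2] without proof.

Two kinds of converse are known.¹ Breitenlohner, Maison and Gibbons [3] treat general symmetric sigma models in $D=4$, removing the charges by a global symmetry. This requires a connected horizon, since different components may lie at different electric potentials. The positive mass method of Bunting and Masood-ul-Alam [5] allows several components. It has been extended to higher dimensions [6], to Einstein–Maxwell and single-dilaton models [7], and to extremal Einstein–Maxwell horizons [8]. It relies on explicit conformal factors which, to our knowledge, have not been found for the non-commuting moduli and many vector fields of a torus compactification.²

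Below we prove the converse for these theories, with any number of horizons of either type. The idea is to undo the boosts separately at each point of space, and then to use the positive mass theorem to show that they do not depend on the point.

We first specify the theories. Let $4\le D\le11$, $n=D-1$ and $k=\frac{n-1}{n-2}$. Let $G$ be a connected reductive matrix group, closed under transposition. Its algebra carries an invariant form $\langle\,,\rangle$ such that $(A,B)=\langle A,B^T\rangle$ is a positive scalar product, with norm $|\cdot|$. Rescalings of time are generated by a symmetric element $\Lambda$ with $|\Lambda|=1$. We require $\mathrm{ad}\,\Lambda$ to have eigenvalues $-1,0,1$, so that
$$
\mathfrak g=\mathfrak n^T\oplus\mathfrak l\oplus\mathfrak n,\qquad \mathfrak l=\mathfrak k\oplus\mathfrak p,
$$
where $\mathfrak k$ and $\mathfrak p$ are the antisymmetric and symmetric parts of $\mathfrak l$. With $Z$ ranging over $\mathfrak n$, put
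$$
\mathfrak h=\mathfrak k\oplus\{Z+Z^T\},\qquad \mathfrak q=\mathfrak p\oplus\{Z-Z^T\}.
$$
Let $L,K,H$ be the connected groups of $\mathfrak l,\mathfrak k,\mathfrak h$. The scalars $\varphi$ take values in $\mathfrak p\cap\Lambda^\perp$ and the vector fields in $\mathfrak n$. The Lagrangian is
$$
R-k\Big[\,\big|(e^{-\varphi}\partial e^{\varphi})_{\mathfrak p}\big|^2+\tfrac14\big(F_{\mu\nu},e^{-2\,\mathrm{ad}\,\varphi}F^{\mu\nu}\big)\Big].\tag{3}
$$
We assume that the moduli space has sectional curvature at least $-4$, that is,
$$
|[Y_1,Y_2]|\le2\,|Y_1|\,|Y_2|\qquad(Y_1,Y_2\in\mathfrak p).\tag{4}
$$

For maximal supergravity in $D=5,\dots,10$ one has [9]
$$
G=E_{7(7)},\quad E_{6(6)},\quad SO(5,5),\quad SL(5),\quad SL(3)\times SL(2),\quad GL(2),
$$
and (3) contains all the scalars and vectors. In $D=4$ the choice $G=SO(8,8)$ gives the sector with 28 electric fields and moduli $SL(8)/SO(8)$, which contains the four-charge solutions. In each case the roots have squared length $2k\le4$, so (4) holds. The longest roots have the same length in the heterotic theory in $D\ge5$ and in pure gravity on any torus. Models of orthogonal branes with arbitrary dilaton couplings also satisfy (4), since their moduli space is flat.

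We consider static electric solutions,
$$
ds_D^2=-V^2dt^2+g,\qquad A=\chi\,dt,\qquad V=e^U,\qquad \gamma=V^{\frac2{n-2}}g,
$$
with all other form fields zero. The fields $V,g,\varphi,\chi$ are smooth on a connected $n$-manifold $\Sigma$, and $V>0$ in its interior. We impose the following regularity conditions.

(a) $(\Sigma,g)$ is complete, with compact and possibly empty boundary. It has an asymptotically flat end on which $g_{ij}=(1+\frac{2m}{n-2}|x|^{2-n})\delta_{ij}$, $V=1-m|x|^{2-n}$, and $\varphi,\chi$ are constant multiples of $|x|^{2-n}$. These expansions hold up to $O(|x|^{1-n})$ and may be differentiated.

(b) $\partial\Sigma$ consists of the non-extremal horizons. There $V=0$ and $dV\neq0$. The fields extend smoothly to the double of $\Sigma$, with $V$ odd and $g,\varphi,\chi$ even.

(c) Any other ends are extremal horizons. Along them $V\to0$, the fields $\varphi,\chi$ are bounded, and the flux $\oint|dV|_g\,dA_g$ through the level sets of $V$ tends to zero.

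The flux in (c) measures surface gravity times area. We write $\Sigma_0$ for a closed neighbourhood of the extremal ends, bounded by a compact hypersurface. Our result is the following.

*Let a static electric solution of a theory (3), (4) satisfy (a)–(c).*

*(i) If there is a non-extremal horizon, it is connected and there are no extremal ones. The solution is the image of the Schwarzschild solution under a constant element of $H$, and $\gamma$ is the metric (2) with $\mu>0$.*

*(ii) If there is no non-extremal horizon, $\gamma$ is flat, as in (2) with $\mu=0$.*

Besides standard elliptic theory, the proof uses two theorems. The first says that a complete manifold of dimension $3\le n\le19$ with non-negative scalar curvature has non-negative mass at an asymptotically flat end, whatever its other ends are [11]. The second says that a static vacuum solution obeying (a) and (b), with non-empty boundary and no other ends, is the Schwarzschild solution [5,6].

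From now on derivatives, norms and integrals refer to $\gamma$ unless marked otherwise. Derivatives are covariant under local $K$ rotations. Put $\ell=e^{U\Lambda+\varphi}$, and let $o$ be the base point of the symmetric space $G/H$. The fields are coordinates on an open patch of $G/H$ through $\Phi=e^\chi\ell\,o$. With $P=(\ell^{-1}d\ell)_{\mathfrak p}$ and $E=\mathrm{Ad}(\ell^{-1})d\chi$, the field equations are
$$
\mathrm{div}P=\tfrac12[E,E^T],\qquad \mathrm{div}E=[P,E],\qquad \mathrm{Ric}(\gamma)_{ij}=k\langle\partial_i\Phi,\partial_j\Phi\rangle .\tag{5}
$$
The first two say that $\Phi$ is a harmonic map, so $G$ maps solutions to solutions with the same $\gamma$. We write
$$
\mathcal E=R(\gamma)/k=|P|^2-\tfrac12|E|^2,
$$
which has no definite sign. On the other hand $R(g)\ge0$ by the Hamiltonian constraint, and $\Delta U=\frac12|E|^2\ge0$.

Two elementary facts will be used repeatedly. First, a subharmonic function which is bounded above does not exceed its limit at spatial infinity. To see this, add $\delta U$, which tends to $-\infty$ at all horizons, and let $\delta\to0$. We call this the maximum principle; for $U$ itself it gives $U\le0$. Second, a non-negative superharmonic function either vanishes identically or is at least $c|x|^{2-n}$ near infinity, with $c>0$.

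Non-extremality is measured by the largest harmonic function $\lambda\le-U$. It is the decreasing limit of the harmonic functions equal to $-U$ on the boundaries of a compact exhaustion of the interior. In particular $\lambda\ge0$.

Suppose that $\partial\Sigma\neq\emptyset$. Near it,
$$
V^{\frac2{n-2}}\Delta(V-U)=V^{-1}|dV|_g^2+O(1)>0.
$$
For small $\delta$, take $V-U-\delta+\log\delta$ on the collar $V<\delta$ and extend it by zero. This function is subharmonic and at most $-U$, hence at most $\lambda$. Therefore $\lambda>0$, and $\lambda+U$ is bounded near $\partial\Sigma$.

In all cases *the flux $\Gamma$ of $\nabla\lambda$ into $\Sigma_0$ vanishes.* Indeed, Green's formula for $\lambda$ and $U+l$ on $\Sigma_0\cap\{U\ge-l\}$ gives
$$
l\,\Gamma=\oint_{U=-l}\lambda|\nabla U|+\int\lambda\,\Delta U+O(1).
$$
Here $0\le\lambda\le l$, the flux $\oint|\nabla U|$ is the one in (c), and $\Delta U$ is integrable on $\Sigma_0$. Dividing by $l$ and letting $l\to\infty$ gives $\Gamma=0$. If $\partial\Sigma=\emptyset$, then $\lambda$ has no flux at infinity either, and so $\lambda=0$.

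Our first task is to show that no element of $H$ makes the solution singular. To cover both cases at once, put $\Phi_\epsilon=e^{-\epsilon\Lambda}\Phi$ with $\epsilon\ge0$.

*For every $h\in H$ the map $h\Phi_\epsilon$ stays in the coordinate patch. Its fields $\chi_h,\ell_h,U_h$ and the operator $S_h=\mathrm{Ad}(\ell_h\ell_h^T)|_{\mathfrak n}$ satisfy*
$$
U_h\le-\lambda-\epsilon,\qquad S_h\le e^{-2(\lambda+\epsilon)},\qquad|\chi_h|\le C,\tag{6}
$$
*with $C$ independent of $h$. Moreover $\bar\ell_h=\ell_he^{-U\Lambda}$ ranges in a compact set, and $\chi_h,\bar\ell_h$ are smooth and even across $\partial\Sigma$.*

To prove this, take a constant $Q\in\mathfrak n$ and put $q=\mathrm{Ad}(\ell^T)Q$. Then $|q|^2=(Q,SQ)$ and $\nabla q=[P,q]$. Since $[E,q]=0$, equations (5) give
$$
\Delta\tfrac12|q|^2=2|[P,q]|^2+\tfrac12|[q^T,E]|^2,\qquad \Delta(Q,\chi)=2([P,q],E).\tag{7}
$$
Because $|\nabla|q||\le|[P,q]|$, the function $\log|q|$ is subharmonic, and
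$$
|q|\,\Delta|q|\ge|[P,q]|^2+\tfrac12|[q^T,E]|^2.
$$

Now let $Q$ lie in the $L$-orbit of a highest weight vector of an irreducible summand of $\mathfrak n$. Such vectors span $\mathfrak n$. By the Iwasawa decomposition, $q/|q|$ stays in a single $K$-orbit. The non-zero singular values of $\mathrm{ad}\,q:\mathfrak l\to\mathfrak n$ are therefore at least $c|q|$ for some $c>0$. The adjoint of this map is $\mathrm{ad}\,q^T$, so
$$
|([P,q],E)|\le\frac{|[P,q]|\;|[q^T,E]|}{c|q|}.
$$
Hence $C'|q|\pm(Q,\chi)$ is subharmonic for a constant $C'$ depending only on the theory.

These statements apply to $h\Phi_\epsilon$ as long as it lies in the patch. Take $\epsilon=0$, so that $h\Phi\to o$ at infinity. If $\chi_h$ and $\bar\ell_h$ range in compact sets, then (6) follows from the maximum principle for $U_h+\lambda$, $\log|q|+\lambda$ and $C'|q|\pm(Q,\chi_h)$.

Next decompose $\mathrm{Ad}(e^\chi\ell)^{-1}(Z+Z^T)$ modulo $\mathfrak h$. This shows that $Z+Z^T$ generates the flow
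$$
\dot\chi=Z-SZ+\tfrac12[\chi,[\chi,Z^T]],\qquad \dot\ell=-[\chi,Z^T]\,\ell,\qquad \dot U=-(\chi,Z).\tag{8}
$$
In the variables $\chi_h,\bar\ell_h$ this is an ordinary differential equation with bounded initial data. It depends smoothly on the parameter $V^2\in[0,1]$ through $S_h=V^2\mathrm{Ad}(\bar\ell_h\bar\ell_h^T)$. The equation for $\bar\ell_h$ is linear, so the flow can cease to exist uniformly on $\Sigma$ only if $\sup|\chi_h|$ blows up. The bound (6) prevents this. Since $H=K\exp\{Z+Z^T\}$, the claim follows for $\epsilon=0$, including smoothness and evenness.

Applied to the Schwarzschild solution, for which $\lambda=-U$, this result shows that the points $he^{-\epsilon\Lambda}o$ obey (6) with $\lambda=0$. These points are the values of $h\Phi_\epsilon$ at infinity. The same argument therefore works for $\epsilon>0$.

We can now undo the boosts pointwise. From here on we take $\epsilon=0$ in case (i) and $\epsilon>0$ in case (ii), so that $\lambda+\epsilon>0$.

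*At each point $x$ there is a unique coset $Kh(x)$, depending smoothly on $x$, such that*³
$$
\Phi_\epsilon=h^{-1}e^{-X}o,\qquad X=\rho\Lambda+Y\in\mathfrak p,\qquad Y\perp\Lambda.\tag{9}
$$
*The operator $\mathrm{ad}X$ is positive on $\mathfrak n$, and $\lambda+\epsilon\le\rho\le\epsilon-U$. The functions $\psi=\rho+U$ and $|Y|^2$ are smooth and even across $\partial\Sigma$.*

To see this, consider the function
$$
F_x(h)=U(x)-\epsilon-U_h(x)
$$
on the complete Riemannian symmetric space $K\backslash H$. The geodesics of this space are the flows (8). The function extends smoothly and evenly in $x$ across $\partial\Sigma$, and it is bounded below by (6). By (8) its gradient is $\chi_h(x)$, which is bounded, and
$$
\mathrm{Hess}\,F_x\ \ge\ 1-e^{-2(\lambda+\epsilon)}-C''|\nabla F_x|^2 .\tag{10}
$$

Along any line of steepest descent, $|\nabla F_x|^2$ is integrable and so becomes small at some time. By (10) it then decays exponentially, and the line converges to a non-degenerate minimum. The basins of these minima are open and disjoint, and they cover a connected space. Hence there is exactly one critical point.

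The critical point condition $\chi_h(x)=0$ is (9). Smoothness follows from the implicit function theorem, and evenness from uniqueness. The bounds follow from (6) and from $\min F_x\le F_x(1)=0$.

At infinity one has
$$
X=\epsilon\Lambda+X_1|x|^{2-n}+O(|x|^{1-n}),\qquad \mu\equiv(\Lambda,X_1)\le m,\tag{11}
$$
with $\mu>0$ in case (i). For $\epsilon>0$ the expansion follows from the implicit function theorem at $e^{-\epsilon\Lambda}o$. For $\epsilon=0$, write $\Phi=e^{\nu v}o$ with $\nu=|x|^{2-n}$ and $v=v_\infty+O(|x|^{-1})\in\mathfrak q$. Then $F_x/\nu$ is a smooth function of $(h,\nu,v)$ up to $\nu=0$. We have $\lambda\ge c\nu$, and $\chi_h=O(\nu)$ for fixed $h$. By (10), the limit of $F_x/\nu$ at infinity thus has Hessian at least $2c$ everywhere. It has a non-degenerate minimum, to which the implicit function theorem again applies. The bounds on $\mu$ follow from those on $\rho$.

We next write the field equations in the variables (9). Let $T=\mathrm{ad}X$, which is self-adjoint, and let $\theta$ be the part of $h\,dh^{-1}$ in $\{Z+Z^T\}$. For $\mathcal V=h^{-1}e^{-X}$ one finds
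$$
(\mathcal V^{-1}d\mathcal V)_{\mathfrak q}=\zeta-\xi-\Lambda\nabla\rho,\qquad \zeta=(\sinh T)\,\theta,\qquad \xi=\frac{\sinh T}{T}\nabla Y .
$$
Here $\zeta$ is timelike and $\xi$ is spacelike, so
$$
\mathcal E=|\nabla\rho|^2+|\xi|^2-|\zeta|^2.\tag{12}
$$

The Noether current $j=\mathrm{Ad}(\mathcal V)(\mathcal V^{-1}d\mathcal V)_{\mathfrak q}$ is conserved. If $W(x)\in\mathfrak p$ commutes with $X$, then $\langle j,\mathrm{Ad}(h^{-1})W\rangle=-(\nabla X,W)$. Taking the divergence gives
$$
\mathrm{div}(\nabla X,W)=\big(\xi+\Lambda\nabla\rho,\ \cosh T\,\nabla W\big)-\big(\zeta,\ \cosh T\,[W,\theta]\big).
$$
Split $\zeta=\sum\zeta_a$ according to the eigenvalues $a>0$ of $T$ on $\mathfrak n$, and put $y=|Y|$. The choices $W=\Lambda$ and $W=Y$ give
$$
-\Delta\rho=\sigma\equiv\sum_a\coth a\,|\zeta_a|^2\ \ge\ |\zeta|^2,\tag{13}
$$
$$
\Delta\tfrac12y^2=(\xi,T\coth T\,\xi)-\sum_a(a-\rho)\coth a\,|\zeta_a|^2.\tag{14}
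$$

By (4), the eigenvalues $b^2$ of $T^2$ on $\mathfrak p$ are at most $4y^2$. Also $b\coth b\le\sqrt{1+b^2}$. The component of $\xi$ along $Y$ is $\nabla y$, and it has $b=0$. Therefore
$$
(\xi,T\coth T\,\xi)\le|\nabla y|^2+N^{-1}\big(|\xi|^2-|\nabla y|^2\big),\qquad N\equiv(1+4y^2)^{-1/2},\tag{15}
$$
where we read $\nabla y=0$ at points with $y=0$. This is the only use of (4).

The central step is a pair of pointwise inequalities. Put
$$
\tau=\tanh\frac\rho2,\qquad s=1-\tau^2,\qquad u=1-N,
$$
and define the smooth vector fields
$$
\omega_-=\frac2\tau\nabla\rho,\qquad\omega_+=2\tau\nabla\rho+s\,\eta,\qquad \eta=\frac{u^2}{3\rho}\nabla\rho+\frac N2\nabla y^2.\tag{16}
$$
Without $\eta$ they would be $4\nabla\log\sinh\frac\rho2$ and $4\nabla\log\cosh\frac\rho2$, corresponding to the conformal factors of [5]. The second of these fails to control $\zeta_a$ when $2\tau<\tanh a$. The term $\eta$, which is in general not a gradient, repairs this.

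*The quantities $\mathcal R_\pm=\mathcal E-\mathrm{div}\,\omega_\pm-\frac14|\omega_\pm|^2$ obey*
$$
\mathcal R_-\ge0,\qquad \mathcal R_+\ge\tau^2|\xi|^2+\tfrac16\tau^3\sigma.\tag{17}
$$

Indeed, using $2\nabla\tau=s\nabla\rho$ and $\nabla s=-\tau s\nabla\rho$ together with (12) and (13), we get
$$
\mathcal R_-=|\xi|^2-|\zeta|^2+\frac2\tau\sigma,\qquad
\mathcal R_+=|\xi|^2-|\zeta|^2+2\tau\sigma-s\Big(\mathrm{div}\,\eta+\frac s4|\eta|^2\Big).
$$
The first expression is non-negative by (13). For the second, set
$$
\mathsf A=\frac u\rho\nabla\rho,\qquad \mathsf B=2yN\nabla y,
$$
so that $\eta=\frac u3\mathsf A+\frac12\mathsf B$ and $|\mathsf B|^2=(1-N^2)|\nabla y|^2$. From (14), (15) and $dN/dy=-4yN^3$,
$$
\mathrm{div}\,\eta\le|\xi|^2-(1-N^3)|\nabla y|^2-\tfrac13|\mathsf A|^2+\tfrac43N^2\mathsf A\cdot\mathsf B-\sum_a\Big[\frac{u^2}{3\rho}+N(a-\rho)\Big]\coth a\,|\zeta_a|^2.
$$
Since $s\le1$ and $1-N^3\ge(1-N^2)(1+\frac12N^2)$, it follows that
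$$
\mathcal R_+\ge\tau^2|\xi|^2+s\,\mathcal B+\sum_ac_a\coth a\,|\zeta_a|^2,
$$
where
$$
\mathcal B=\frac13\Big(1-\frac{u^2}{12}\Big)|\mathsf A|^2-\frac23\Big(2N^2+\frac u8\Big)\mathsf A\cdot\mathsf B+\Big(\frac{15}{16}+\frac{N^2}2\Big)|\mathsf B|^2,
$$
$$
c_a=2\tau+\frac{su^2}{3\rho}+sN(a-\rho)-\tanh a .
$$
It remains to check that $\mathcal B\ge0$ and $c_a\ge\tau^3/6$.

For $\mathcal B$, use $N^2\le N$, $N+u=1$ and the convexity of the square. They give
$$
\frac13\Big(2N^2+\frac u8\Big)^2\le\frac13\Big(4N+\frac u{64}\Big)\le\frac43-u,
$$
whereas
$$
\Big(1-\frac{u^2}{12}\Big)\Big(\frac{15}{16}+\frac{N^2}2\Big)\ge\frac{15}{16}+\frac{(1-u)^2}2-\frac{u^2}8\ge\frac{23}{16}-u.
$$
As $\frac43<\frac{23}{16}$, the quadratic form $\mathcal B$ is positive.

For $c_a$, define $p\in[\tau,1)$ by $p^2=1-sN=\tau^2+su$. The function $\tanh a-sNa$ is largest where $\tanh a=p$. Its value there is
$$
p-(1-p^2)\,\mathrm{artanh}\,p\le p^3.
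$$
Next, $\rho\ge2\tau$ and $\frac d{d\tau}(2\tau-s\rho)=2\tau\rho$, so $2\tau-s\rho\ge\frac43\tau^3$. In particular $s\rho\le2\tau$. Hence
$$
c_a\ge(2\tau-s\rho)+su\rho+\frac{(su)^2}{3s\rho}-p^3\ge\frac43\tau^3+2\tau(p^2-\tau^2)+\frac{(p^2-\tau^2)^2}{6\tau}-p^3 .
$$
Equivalently,
$$
6\tau c_a\ge p^2(p-3\tau)^2+\tau^2p^2-3\tau^4.
$$
For $p\ge2\tau$ the right side is at least $\tau^4$. For $\tau\le p\le2\tau$ the same holds because $p(3\tau-p)\ge2\tau^2$. This proves (17).

We now apply the positive mass theorem, in a form close to Bray's mass–capacity inequality [13]. Let $\tilde\Sigma$ be the double of $\Sigma$ in case (i), and $\Sigma$ itself in case (ii). On $\tilde\Sigma$ solve
$$
4k\,\Delta_g\Psi=R(g)\Psi,
$$
with $\Psi\to1$ at spatial infinity and, in case (i), $\Psi\to0$ at its mirror image. If there are extremal ends, cut them off, impose $\Psi=0$ on the cuts, and let the cuts recede. Since $R(g)\ge0$, these solutions exist and increase to a limit with $0<\Psi\le1$.

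Let $\Psi_\pm$ be the restrictions of $\Psi$ to the two copies of $\Sigma$, with $\Psi_-=0$ in case (ii). By conformal covariance, $\Omega_\pm=\Psi_\pm/\sqrt V$ obey
$$
4\Delta\Omega_\pm=\mathcal E\,\Omega_\pm,\qquad\Omega_+=1+\beta|x|^{2-n}+o(|x|^{2-n}),\qquad\Omega_-=O(|x|^{2-n}).\tag{18}
$$
For $\delta>0$ the metric $(\Psi+\delta)^{4/(n-2)}g$ is complete and has non-negative scalar curvature, so its mass is non-negative. By (a), $\gamma$ has zero mass. Letting $\delta\to0$ therefore gives $\beta\ge0$.

From (18) we have the identity
$$
\mathrm{div}\big(4\Omega_\pm\nabla\Omega_\pm-\Omega_\pm^2\omega_\pm\big)=\Omega_\pm^2\mathcal R_\pm+\big|2\nabla\Omega_\pm-\tfrac12\Omega_\pm\omega_\pm\big|^2.\tag{19}
$$
We add the two equations and integrate, at first for the cut-off solutions. The cuts contribute no flux.

At $\partial\Sigma$ the flux equals the $g$-flux of
$$
\sum_\pm\big[4\Psi_\pm d\Psi_\pm-\Psi_\pm^2(\omega_\pm+2dU)\big].
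$$
With $\hat V=e^{-\rho}=Ve^{-\psi}$, and using $s=O(V)$, we have near $\partial\Sigma$
$$
\omega_\pm+2dU=2d\psi\pm\frac{4\,d\hat V}{1\pm\hat V}+O(1/\rho).
$$
On $\partial\Sigma$ the functions $\Psi_\pm$ are equal, their normal derivatives are opposite, and the normal derivative of $\psi$ vanishes. The flux thus cancels on each component, whatever its charges and potentials.

At infinity, (11) and (18) show that only $4\Omega_+\nabla\Omega_+$ and the term $2\tau\nabla\rho$ of $\omega_+$ contribute. Their flux is $(n-2)|S^{n-1}|(2\mu\tanh\frac\epsilon2-4\beta)$. Removing the cuts by monotone convergence, and using (17), $\beta\ge0$ and $\mu\le m$, we arrive at
$$
\int_\Sigma\Omega_+^2\Big(\tau^2|\xi|^2+\tfrac16\tau^3\sigma\Big)\le(n-2)\,|S^{n-1}|\,m\,\epsilon .\tag{20}
$$

Statement (i) now follows. Here $\epsilon=0$, so $\xi=0$ and $\zeta=0$. The first equation makes $y$ constant, hence zero by (11). The second gives $\theta=0$, so $h$ can be chosen constant. Thus
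$$
h\Phi=e^{-\rho\Lambda}o,\qquad\Delta\rho=0,\qquad\mathrm{Ric}(\gamma)=k\,d\rho^2 .
$$
This is a static vacuum solution with lapse $e^{-\rho}$.

Since $\rho$ is harmonic and $\lambda\le\rho\le-U$, we have $\rho=\lambda$. Also $\rho+U$ is bounded, because $\bar\ell_h$ ranges in a compact set. If extremal ends were present, $\lambda$ would tend to infinity along them. Its flux into $\Sigma_0$, computed on a level set, would then be positive, contradicting $\Gamma=0$. So the vacuum solution satisfies (a) and (b) and has no other ends. It is therefore the Schwarzschild solution, which proves (i).

For statement (ii) we let $\epsilon\to0$ in (20), noting that $\Omega_+$ does not depend on $\epsilon$. The functions $\rho=\rho_\epsilon$ are superharmonic and locally uniformly bounded. A subsequence converges in $L^1_{\rm loc}$ to some $\rho_0$ with $0\le\rho_0\le-U$.

Suppose that $\rho_0\not\equiv0$. The weak Harnack inequality then bounds $\rho_\epsilon$, and hence $\tau$, away from zero on compact sets. By (13) and (20), $\rho_0$ is harmonic, so $\rho_0\le\lambda=0$. This is a contradiction. Thus $\rho_0=0$, and the non-negative functions $\sigma=-\Delta\rho_\epsilon$ tend to zero in $L^1_{\rm loc}$.

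For every $\epsilon$ we have $\mathrm{Ric}(\gamma)\ge-k|\zeta|^2\gamma\ge-k\sigma\gamma$. It follows that $\mathrm{Ric}(\gamma)\ge0$, and in particular $\mathcal E\ge0$. The cut-off approximations to $\Omega_+$ are then subharmonic and at most one. So $1-\Omega_+$ is non-negative and superharmonic, and $\beta\ge0$ forces it to vanish. By (18), $\mathcal E=0$, and therefore $\mathrm{Ric}(\gamma)=0$. For $n=3$ this means that $\gamma$ is flat.

For $n\ge4$ one more step is needed, because $\gamma$ is in general incomplete. Let $z=x^1+O(|x|^{5/2-n})$ be the harmonic function obtained as the limit of solutions $z_j$ vanishing on the receding cuts. Since $\mathcal E=0$,
$$
\Delta V^{-1}=V^{-1}\big(|\nabla U|^2-|P|^2\big)\le0.
$$
Green's formula for $V^{-1}$ and $z_j^2$ on the cut-off $\Sigma_0$ has no boundary term on the cuts. It gives, in the limit,
$$
\int_{\Sigma_0}V^{-1}|\nabla z|^2<\infty.
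$$

We finish with a cut-off argument of Yau [14]. By Bochner's formula, $w=\max(|\nabla z|-1-\delta,0)$ is subharmonic for any $\delta>0$, and it vanishes near spatial infinity. As $g$ is complete, the extremal ends can be cut off by functions $\phi_j\to1$ with $|d\phi_j|_g\le1/j$. For $n\ge4$ this gives $|\nabla\phi_j|^2\le j^{-2}V^{-1}$, so
$$
\int\phi_j^2|\nabla w|^2\le4\int w^2|\nabla\phi_j|^2\to0.
$$
Hence $w=0$, and $|\nabla z|\le1$. The function $1-|\nabla z|^2$ is now non-negative, superharmonic and $o(|x|^{2-n})$, so it vanishes. Bochner's formula then shows that $\nabla z$ is parallel. The $n$ asymptotic coordinates give $n$ parallel orthonormal vector fields, so $\gamma$ is flat. This proves (ii).

Let us return to the branes. Up to factors in $K$ on either side, any $h\in H$ has the form $\exp\sum_i\beta_i(Z_i+Z_i^T)$, where the generators span a maximal abelian subspace of $\{Z+Z^T\}$. The group $K$ fixes the Schwarzschild solution and does not change the $D$-dimensional metric. In maximal supergravity the $Z_i$ belong to orthogonal roots, and each generator is a duality image of a Lorentz boost (cf. [15]). There is one of them for $D=10$, two for $6\le D\le9$, three for $D=5$, and four in the $D=4$ sector above. These are the boost–duality cycles of [2], and they produce (1) with $\mathcal Q_i=2\mu\sinh^2\beta_i$.

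Statement (i) therefore says that (1) is the general non-extremal metric in this class, and that the construction of [2] misses no solution. It also proves the multicentre assertion of [2] in a stronger form. No choice of electric charges or moduli can hold a non-extremal wrapped brane in static equilibrium with another regular one, even if the second is extremal.

The argument does not cover magnetic or dipole fields in $D\ge5$, mutually non-local charges in $D=4$, or extremal centres at which the scalars diverge. In case (ii) it determines $\gamma$ but not the remaining fields. We do not know whether the curvature bound (4), which holds in all the compactifications listed above, can be dropped for other symmetric sigma models.

---

¹ If spherical symmetry is assumed, the form (2) follows directly from the field equations for general couplings; see [4] for $D=4$.

² A Harrison transformation and the mass–capacity inequality have recently been combined to exclude several non-degenerate stationary vacuum black holes in $D=4$ [10].

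³ Decompositions of this type are familiar for the causal future of a point in an ordered symmetric space [12]. What must be shown here is that the solution stays in the region where the decomposition is valid, so we derive it directly.
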